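# Integration in finite terms with polylogarithms: a Liouville theorem in every weight and a decision procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Liouville theorem for integration in terms of polylogarithms of arbitrary weight, classical or multiple, over any differential field of characteristic zero. Published proofs covered only the dilogarithm. We then give an algorithm that decides whether a transcendental elementary function has an integral in terms of multiple polylogarithms, with no weight prescribed in advance. It also decides integrability in terms of dilogarithms and of trilogarithms.

## 1. Introduction

All fields have characteristic zero. We write $Du=u'$, and $\bar F$ for the algebraic closure of $F$.

### Definitions

Polylogarithms of $u\ne0,1$ are solutions of
$$\mathrm{Li}_1(u)'=\frac{u'}{1-u},\qquad \mathrm{Li}_m(u)'=\frac{u'}{u}\,\mathrm{Li}_{m-1}(u).\tag{1}$$
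A multiple polylogarithm $I(a_0;a_1,\dots,a_m;a_{m+1})$ of weight $m$ is the component $y_{\{1,\dots,m\}}$ of a solution of Goncharov's system [Go]
$$y_\emptyset=1,\qquad y_J'=\sum_{i\in J}\left(\frac{(a_{i^+}-a_i)'}{a_{i^+}-a_i}-\frac{(a_i-a_{i^-})'}{a_i-a_{i^-}}\right)y_{J\setminus\{i\}}.\tag{2}$$
Here $J\subseteq\{1,\dots,m\}$, the indices $i^\pm$ are the neighbours of $i$ in $J\cup\{0,m+1\}$, and $0'/0$ means $0$.

An **$\mathrm{Li}_n$-extension** of $F$ is a finite tower of differential fields over $F$. Each step adjoins an algebraic element, an exponential, a logarithm, or a solution of (1) of weight at most $n$, with arguments in the preceding field. Using (2) instead of (1) defines **$\mathrm{MPL}_n$-extensions**. The components of a solution are adjoined one at a time, by increasing weight. The functions may thus be nested arbitrarily, and new constants are allowed.

### Previous results

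Liouville's theorem describes the integrals obtainable for $n=1$. In 1994 Baddoura [Ba94] conjectured a structure theorem for all polylogarithms and announced weights two and three. His published proof [Ba06] treats dilogarithms in transcendental towers. Kaur and Srinivasan [KS] removed hypotheses from that theorem and made it an equivalence.

The strongest result I know is due to Hebisch [He]. He proved the Liouville principle for dilogarithms with algebraic extensions allowed. In higher weight he showed that an exponential can be removed from the tower. The removal of a logarithm, or of another primitive, remained open.

Risch [Ri] decided elementary integrability of transcendental elementary functions, and Cherry [Ch] treated logarithmic integrals and error functions. Recent algorithms concern in-field and elementary integration in Liouvillian towers [CD+], and incomplete gamma functions and elliptic integrals [Bl]. I know of no decision procedure covering all transcendental elementary integrands even for the dilogarithm.

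### New results

**Theorem 1.** Let $F$ be a differential field with algebraically closed constant field $C$. Let $f\in F$ and $n\ge1$.

**(a)** $f$ has an integral in an $\mathrm{Li}_n$-extension of $F$ if and only if it has an integral
$$g+P_0(\log v_1,\dots,\log v_s)+\sum_iP_i(\log v_1,\dots,\log v_s)\,\mathrm{Li}_{m_i}(u_i).$$
Here $g,u_i,v_j\in\bar F$, the polynomials have coefficients in $C$, $\deg P_0\le n$, and $m_i+\deg P_i\le n$.

**(b)** $f$ has an integral in an $\mathrm{MPL}_n$-extension if and only if it has an integral $g+P$. Here $g\in\bar F$, and $P$ is a polynomial over $C$, of total weight at most $n$, in multiple polylogarithms with arguments in $\bar F$.

These integrals can be taken in a field without new constants. If the given tower has no proper algebraic step, $\bar F$ can be replaced by $F$.

For arbitrary constants, apply the theorem to $\bar F$. Part (a) settles the problem in all weights. Hebisch's formulation of it is equation (7) below.

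A *transcendental elementary field* is a field $F=C(x,\theta_1,\dots,\theta_r)$ with constants $C$ and $x'=1$, where each $\theta_j$ is a transcendental exponential or logarithm over the preceding field.

**Theorem 2.** Let $C$ be the algebraic closure of an explicitly given finitely generated field. Given a transcendental elementary field $F$ and $f\in F$, one can decide:

1. whether $f$ has an integral in an $\mathrm{MPL}_n$-extension for some $n$;
2. whether it has one for a given $n$;
3. whether it has one in an $\mathrm{Li}_2$-extension, and whether it has one in an $\mathrm{Li}_3$-extension.

No algorithm is claimed for classical polylogarithms alone in weight $\ge4$, or for integrands involving algebraic extensions.

### Method

The key idea comes from Raab and Regensburger [RR]. They model nested integrals by words, independently of their values. Words over a complement of the derivatives then give normal forms, and evaluation need not be multiplicative.

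We define integrability in a ring of words. A non-multiplicative evaluation carries this property down the tower (§3), and the normal form converts it into Theorem 1 (§4). No functional equations of higher polylogarithms are needed. We also use the symbols of Chen and Goncharov and, as Hebisch does, leading coefficients of Puiseux expansions.

## 2. Symbols

All fields contain $C$, all derivations kill $C$, and tensor products are over $C$ unless marked otherwise. Put
$$V(K)=C\otimes_{\mathbb Z}(K^*/C^*).$$
Write $[u]$ for the class of $u$, and set $[0]=0$. By [Ro, Prop. 4],
$$V(K)\to\Omega^1_{K/C}/dK,\quad [u]\mapsto du/u,\quad\text{is injective.}\tag{3}$$

For a vector space $V$, let $\mathrm{Sh}(V)=\bigoplus_m V^{\otimes m}$ be the shuffle Hopf algebra, graded by *weight* $m$, with deconcatenation as coproduct $\Delta$. Juxtaposition denotes the shuffle product and $|$ denotes concatenation. A derivation $\partial$ of $K$ extends to a derivation of $K\otimes\mathrm{Sh}(V(K))$ by
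$$\partial([u]\,|\,w)=\frac{\partial u}{u}\,w.$$

Fix $n$. To each finite $\Sigma\subset K$ we attach a graded Hopf subalgebra $H_\Sigma\subset\mathrm{Sh}(V(K))$, generated by finitely many elements of weight at most $n$.

**Classical case.** $H_\Sigma$ is generated by $[u]$ and the words
$$\mathrm{li}_m(u)=-[u]|\cdots|[u]\,|\,[1-u]$$
of weight $m\le n$, for $u\in\Sigma\setminus\{0,1\}$.

**Multiple case.** Let $\mathfrak t_\Sigma$ be the Lie algebra with generators $t_{ab}=t_{ba}$, for $a\neq b$ in $\Sigma$, and the braid relations
$$[t_{ab},t_{ac}+t_{bc}]=0,\qquad [t_{ab},t_{cd}]=0\qquad(a,b,c,d\text{ distinct}).$$
The coefficients of the series
$$\Xi_\Sigma=\sum_{m\ge0}\Big(\sum_{\{a,b\}}t_{ab}\otimes[a-b]\Big)^{|m}$$
with respect to a homogeneous basis of $U(\mathfrak t_\Sigma)$ span a Hopf subalgebra. Let $H_\Sigma$ be generated by its part of weight at most $n$.

We recall the standard link with (2); compare [Bn]. For independent variables $z_i$, a matrix form $\sum T_{ij}\,d\log(z_i-z_j)$ is flat exactly when the constant matrices $T_{ij}$ satisfy the braid relations [Ko]. The system (2) with independent arguments is flat. Given a partition into blocks, the sums $t_{PQ}=\sum_{a\in P,\,b\in Q}t_{ab}$ again satisfy the braid relations. Hence, even with repeated arguments, (2) is given by a matrix
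$$M=\sum\rho(t_{ab})[a-b]$$
for a representation $\rho$ of $\mathfrak t_\Sigma$. For $m\le n$, the entries of the concatenation powers of $M$ therefore lie in $H_\Sigma$. The corner entry of $M^{|m}$ is the *symbol* of $I(a_0;\dots;a_{m+1})$.

These symbols generate $H_\Sigma$. To see this, it suffices to check that the symbols of all weights separate the elements of $\mathfrak t_\Sigma$. The kernel of $\mathfrak t_\Sigma\to\mathfrak t_{\Sigma\setminus\{b\}}$ is the subalgebra generated by the $t_{ab}$. If all $a_i\ne b$, the symbol of $I(a_0;a_1,\dots,a_m;b)$ is $1$ on $t_{a_mb}\cdots t_{a_1b}$ and $0$ on every other word in the $t_{ab}$. Induction on $|\Sigma|$ finishes the check.

In either case put $\mathcal H(K)=\bigcup_\Sigma H_\Sigma$. This algebra contains $V(K)$. By the definitions, its weight-two part lies in the span of the symmetric tensors and the words $[u]|[1-u]$. In the multiple case each triple $a,b,c$ contributes $u=(a-b)/(a-c)$. So $\mathcal H(K)$ is **flat**, meaning that its weight-two part is killed by
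$$[u]|[v]\mapsto \frac{du}u\wedge\frac{dv}v.$$

Let $\hat K=\bigcup_N k((z^{1/N}))$. Taking leading coefficients letter by letter, $[u]\mapsto[\mathrm{lc}\,u]$, gives a Hopf algebra map
$$\mathrm{sp}:\mathrm{Sh}(V(\hat K))\to\mathrm{Sh}(V(k)).$$

**Lemma 3.** $\mathrm{sp}\,\mathcal H(\hat K)\subset\mathcal H(k)$.

*Proof.* In the classical case let $m\ge2$, and let $u_0$ be the value of $u$ at $z=0$. Then $\mathrm{sp}\,\mathrm{li}_m(u)$ equals $0$ if $u_0\in\{0,1\}$, equals $-[\mathrm{lc}\,u]^m/m!$ if $u_0=\infty$, and equals $\mathrm{li}_m(u_0)$ otherwise.

In the multiple case let $q$ be the least order of a difference of distinct points of $\Sigma$. The relation $\mathrm{ord}(a-b)>q$ divides $\Sigma$ into at least two blocks. Let $c_P$ be the common coefficient of $z^q$ in the block $P$. Then
$$\sum t_{ab}\otimes\mathrm{sp}[a-b]=\sum_{\{P,Q\}}t_{PQ}\otimes[c_P-c_Q]+\sum_P\ \sum_{\{a,b\}\subset P}t_{ab}\otimes\mathrm{sp}[a-b].$$
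The generators inside one block commute with those inside other blocks and with every $t_{PQ}$. So $\mathrm{sp}\,\Xi_\Sigma$ is the product of an image of $\Xi_{\{c_P\}}$ and images of the $\mathrm{sp}\,\Xi_P$, with coefficients multiplied by shuffling. Induct on $|\Sigma|$. ∎

### The universal solution

Let $H=H_\Sigma$. By the Milnor–Moore theorem, its graded dual $U=\bigoplus U_m$ is the enveloping algebra of $\mathfrak u=(H_+/H_+^2)^*$. This is a finite-dimensional graded Lie algebra in degrees $1,\dots,n$. Moreover, $H$ is a polynomial algebra on any homogeneous lift of a basis of $H_+/H_+^2$.

Write $U[[R]]=\prod_m U_m\otimes R$. Let $X\in U[[H]]$ be the sum of the identity tensors in $U_m\otimes H_m$. Write its degree-one term as $\sum N_j\otimes[u_j]$, and put
$$\omega(\partial)=\sum_j N_j\,\partial u_j/u_j.$$
Then $\partial X=\omega(\partial)X$. Flatness gives $[\omega(\partial_1),\omega(\partial_2)]=0$ for any two derivations.

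Let $R$ be a commutative differential $K$-algebra. Suppose $Y\in U[[R]]$ has degree-zero term $1$ and satisfies $Y'=\omega(D)Y$. Since multiplication in $U$ is dual to deconcatenation,
$$K\otimes H\to R,\quad\phi\mapsto\langle Y,\phi\rangle,\quad\text{fixes $K$ and commutes with }D.\tag{4}$$
If $Y$ is group-like, this map is a ring homomorphism.

## 3. Descent

Define the space of *formally integrable* elements of a differential field $K$ by
$$\mathcal I(K)=K\cap D\big(K\otimes\mathcal H(K)\big).$$

**Lemma 4.** Let $\theta$ be a logarithm or a component of (1) or (2), adjoined to $K$ in a tower of the type under consideration. Then $\theta'\in\mathcal I(K)$.

*Proof.* We have $\theta=y_i$ in a system $y'=M(D)y$, where $M$ is strictly upper triangular over $V(K)$ and $y_j\in K$ for $j>i$. The unitriangular matrix $\Xi=\sum_m M^{|m}$ has entries in $\mathcal H(K)$ and satisfies $\Xi'=M(D)\Xi$. So $\Xi^{-1}y$ has derivative zero. Its $i$-th entry gives
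$$\theta'=-D\sum_{j>i}(\Xi^{-1})_{ij}\,y_j.\qquad∎$$

**Proposition 5.** Let $\theta$ be transcendental over $k$, with $\theta'\in\mathcal I(k)$ or $\theta'/\theta\in\mathcal I(k)$. Suppose that $K=k(\theta)$, or that $k$ is algebraically closed and $K=\overline{k(\theta)}$. Then
$$\mathcal I(K)\cap k=\mathcal I(k).$$

*Proof.* Let $f\in k$ and $f=D\phi$, with $\phi\in K\otimes H$ and $H=H_\Sigma$.

Put $z=1/\theta$ and embed $K$ in $\hat K$. Let $D_0$ differentiate coefficients, and let $\delta=z\,d/dz$. The derivation $D_0+(z'/z)\delta$ agrees with $D$ on $k(z)$, hence on $K$. We call it $D$ as well.

*Step 1: expansion at $z=0$.* This is the Frobenius method with a parameter. Put $A=\omega(D_0)$ and $B=\omega(\delta)$. Both are power series in a root of $z$, with constant terms
$$A_0=\sum N_j\frac{(\mathrm{lc}\,u_j)'}{\mathrm{lc}\,u_j},\qquad B_0=\sum N_j\,\mathrm{ord}\,u_j.$$
We have $\delta A=D_0B$ and $[A,B]=0$. In particular $[A_0,B_0]=0$.

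For $q>0$, the operator $q-\mathrm{ad}\,B_0$ is invertible on $U[[k]]$, because $\mathrm{ad}\,B_0$ raises degree. So we can solve
$$\delta G=BG-GB_0,\qquad G=1+\sum_{q>0}G_qz^q,$$
recursively. Put $Q=D_0G-AG+GA_0$. The identities above give $\delta Q=BQ-QB_0$, and $Q$ has zero constant term. A lowest nonzero coefficient $Q_q$ would be killed by $q-\mathrm{ad}\,B_0$, so $Q=0$. Therefore
$$G'=\omega(D)G-G\big(A_0+(z'/z)B_0\big).$$

Let $R=k\otimes\mathcal H(k)$ and $\tilde R=\bigcup_NR((z^{1/N}))[\zeta]$, where $\zeta$ is an indeterminate with $\zeta'=\theta'/\theta$. By Lemma 3, $X^0=\mathrm{sp}\,X$ lies in $U[[R]]$. It satisfies $(X^0)'=A_0X^0$. Hence
$$Y=G\,e^{-B_0\zeta}X^0$$
satisfies $Y'=\omega(D)Y$. By (4), $f=D\langle Y,\phi\rangle\in D\tilde R$.

*Step 2: evaluation.* It now suffices to find an $R$-linear map $E:\tilde R\to R$ that commutes with $D$ and has $E(1)=1$. Write elements of $\tilde R$ as $\sum r_{qj}\theta^q\zeta^j$, with $q$ bounded above.

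If $\theta'/\theta=\vartheta'$ with $\vartheta\in R$, take
$$E\Big(\sum r_{qj}\theta^q\zeta^j\Big)=\sum_jr_{0j}\vartheta^j.$$
This commutes with $D$, since $D$ preserves the exponent of $\theta$.

If $\theta'=\vartheta'$ with $\vartheta\in R$, take
$$E\Big(\sum r_{qj}\theta^q\zeta^j\Big)=\sum_{q\in\mathbb Z_{\ge0}}\sum_je_{qj}\,r_{qj}\vartheta^q,\qquad e_{qj}=[t^q]\,(1+t)^q\log^j(1+t).$$
The sum is finite. We have
$$D(\theta^q\zeta^j)=\theta'\theta^{q-1}(q\zeta^j+j\zeta^{j-1}).$$
So $ED=DE$ reduces to the identity
$$q\,e_{qj}=q\,e_{q-1,j}+j\,e_{q-1,j-1}\qquad(q\ge1).$$
This follows by taking the coefficient of $t^{q-1}$ in the derivative of $(1+t)^q\log^j(1+t)$. ∎

## 4. Proof of Theorem 1

The "if" statements are clear. Suppose $f$ has an integral in a tower over $F$. Then $f$ is formally integrable in the top field.

Replace each field of the tower by its algebraic closure. This is unnecessary if there is no proper algebraic step. Lemma 4 and Proposition 5 then apply at every nontrivial step, and give $f\in\mathcal I(k)$ with $k=\bar F$ or $k=F$, respectively. Write
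$$f=D\phi,\qquad\phi\in k\otimes H,\quad H=H_\Sigma,\quad\Sigma\subset k.$$

**Normal form.** Choose a $C$-linear complement $k=Dk\oplus k_T$ and a basis $(a_i)$ of $k_T$. We use the integro-differential closure
$$\mathcal O=k\otimes\mathrm{Sh}(k_T)$$
of [RR, §4.2]. It has a $k$-basis $\sigma(W)$ indexed by words, with $\sigma(iW)'=a_i\sigma(W)$, and its ring of constants is $C$. It is a domain, because shuffle algebras are polynomial algebras.

Its fraction field also has constants $C$. Indeed, in a nonzero differential ideal choose a nonzero element of least weight, and with the fewest words of that weight. Normalize one top coefficient to $1$. By minimality its derivative vanishes, so it is a unit. Now apply this to the ideal of denominators of a constant fraction.

Put $A=\omega(D)$. There is $h\in\exp(\mathfrak u\otimes k)$ such that
$$\tilde A:=h^{-1}Ah-h^{-1}h'=\sum_iL_ia_i,\qquad L_i\in\mathfrak u.$$
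We construct $h$ degree by degree. Transforming by $\exp b$, with $b\in\mathfrak u_m\otimes k$, subtracts $b'$ in degree $m$ and leaves lower degrees unchanged.

For $W=i_1\cdots i_l$ put $L_W=L_{i_1}\cdots L_{i_l}$. The series
$$Y=h\sum_WL_W\,\sigma(W)$$
is group-like and satisfies $Y'=AY$. So $\pi=\langle Y,\cdot\rangle:k\otimes H\to\mathcal O$ is a differential ring homomorphism. It sends the symbols of logarithms and of classical or multiple polylogarithms to such functions, with the same arguments.

Write $f=g_0'+\sum c_ia_i$ with $g_0\in k$ and $c_i\in C$. Since $\pi(\phi)'=f$,
$$\sum_W\langle hL_W,\phi\rangle\,\sigma(W)\in g_0+\sum_i c_i\sigma(i)+C.$$
Comparing coefficients gives $\langle hL_i,\phi\rangle=c_i$, and $\langle hL_W,\phi\rangle=0$ for $|W|\ge2$.

Let $\mathfrak g\subset\mathfrak u$ be the Lie algebra generated by the $L_i$. We have shown that there is a linear form $\chi:U(\mathfrak g)\to C$ with $\chi(L_i)=c_i$ which kills $1$ and the square of the augmentation ideal.

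**Constant coefficients and the weight bound.** Choose a basis of $\mathfrak u$ that contains bases of $\mathfrak g$ and of every $\mathfrak u_{\ge m}$. Order it with the basis of $\mathfrak g$ last. Define $\psi:U\to C$ on Poincaré–Birkhoff–Witt monomials: it equals $\chi$ on the basis of $\mathfrak g$, and $0$ on every other ordered monomial.

Now $U=\bigoplus_\mu\mu\,U(\mathfrak g)$, where $\mu$ runs over the ordered monomials in the remaining basis elements. The form $\psi$ is $\chi$ on the summand $\mu=1$ and zero on the others. With $\varepsilon$ the augmentation, it follows that
$$\psi(\xi L_i)=\varepsilon(\xi)\,c_i\qquad(\xi\in U).\tag{5}$$

Give a basis element weight $m$ if it lies in $\mathfrak u_{\ge m}\setminus\mathfrak u_{\ge m+1}$. Reordering a product by $bb'=b'b+[b,b']$ never lowers total weight. So elements of $U_{>n}$ are combinations of ordered monomials of total weight greater than $n$. These have at least two factors, so $\psi$ kills them. Thus $\psi\in H_{\le n}$.

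By (5), $\pi(\psi)=\psi(h)+\sum c_i\sigma(i)$. Hence
$$f=\big(g_0-\psi(h)+\pi(\psi)\big)'.$$
Since $\psi(h)\in k$, this proves (b).

We record a consequence valid in both cases. We have $(X^{-1}h)'=-X^{-1}h\tilde A$, so (5) gives $f=D\big(g_0-\psi(X^{-1}h)\big)$. Therefore
$$f\in D(k\otimes H_{\le n}).\tag{6}$$

**Linearity in the classical case.** Let $\Lambda_m(u)=[1-u]|[u]|\cdots|[u]$, of weight $m$. The antipode identity gives
$$(-1)^m\Lambda_m(u)=\sum_{j=0}^{m-1}\frac{(-[u])^j}{j!}\,\mathrm{li}_{m-j}(u).$$
So $H$ is a polynomial ring over $\mathrm{Sym}\,H_1$ in some of these words, say $\Lambda^{(1)},\Lambda^{(2)},\dots$, all of weight at least two. Let $\nu_1,\nu_2,\dots$ be the dual basis of $\mathfrak u_{\ge2}$.

The map $\nu\mapsto(\mathrm{id}\otimes\nu)\Delta$ embeds $\mathfrak u$ in the Lie algebra of derivations of $H$. The proper suffixes of $\Lambda_m(u)$ are the elements $[u]^j/j!$, which every $\nu_i$ kills. Hence $\nu_i$ acts as $\partial/\partial\Lambda^{(i)}$. In particular the ideal $\mathfrak u_{\ge2}$ is abelian.

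Reordering a product therefore never lowers the number of factors from $\mathfrak u_{\ge2}$. So $\psi(U\nu_i\nu_j)=0$. This says that all second derivatives of $\psi$ in the $\Lambda^{(i)}$ vanish. Thus $\psi$ has degree at most one in these variables, and the antipode identity gives (a). ∎

**Hebisch's form.** The elements $\pi(\Lambda^{(i)})$ are primitives over $k_1=k(\pi H_1)$, and there are no new constants. The Kolchin–Ostrowski theorem therefore gives
$$f=e'+\sum_id_i\,\frac{(1-u_i)'}{1-u_i}\,\log^{m_i-1}u_i,\qquad d_i\in C,\quad u_i\in\bar F,\quad m_i\le n,\tag{7}$$
where $e\in k_1$ is elementary over $F$. This is the statement proved in [He] for $n=2$.

## 5. A criterion for elementary integrands

Let $k_0=\overline{C(x)}$ and $k_j=\overline{k_{j-1}(\theta_j)}$, with $\theta_j$ transcendental. Assume that $k=k_r$ has constants $C$. For each $j$ suppose $\ell_j'=v_j'/v_j$, where

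- either $\theta_j=\ell_j$ and $v_j\in k_{j-1}$ (a logarithm),
- or $\theta_j=v_j$ and $\ell_j\in k_{j-1}$ (an exponential).

For $0\ne m\in\mathbb Z^r$, look at the last nonzero entry of $m$. It shows that one of $v^m=\prod v_j^{m_j}$ and $m\cdot\ell$ is nonconstant. Since $(m\cdot\ell)'=(v^m)'/v^m$, both are. In particular the $[v_j]$ are linearly independent.

Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be indeterminates. A **form** and its **value** are
$$\alpha=\sum_ip_i(\lambda)\frac{dw_i}{w_i}\in\Omega^1_{k/C}[\lambda],\qquad \langle\alpha\rangle=\sum_ip_i(\ell)\frac{w_i'}{w_i},$$
where $p_i\in C[\lambda]$. The degree of a form is its degree in $\lambda$.

Set $d\lambda_j=dv_j/v_j$. Call $\alpha$ **exact** if $\alpha=dP$ with $P\in C[\lambda]$; then $\langle\alpha\rangle=P(\ell)'$. Call $\alpha$ **closed** if
$$\sum_{i,j}\frac{\partial p_i}{\partial\lambda_j}\,\frac{dv_j}{v_j}\wedge\frac{dw_i}{w_i}=0\quad\text{in }\Omega^2_{k/C}[\lambda].\tag{8}$$
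Homogeneous components and $\lambda$-derivatives of closed forms are closed.

The next lemma is a statement of Ax–Schanuel type. Put $\kappa_j=\ell_j-[v_j]$. These elements are algebraically independent over $k$.

**Lemma 6.** Let $\mathcal B\subset\mathrm{Sh}(V(k))$ be a flat graded Hopf subalgebra containing $V(k)$. The kernel of $D$ on $k\otimes\mathcal B$ is $C[\kappa_1,\dots,\kappa_r]$.

*Proof.* The differentials $dx$ and $d\ell_j-dv_j/v_j$ are closed and form a basis of $\Omega^1_{k/C}$. So the dual derivations $D,\partial_1,\dots,\partial_r$ commute. By flatness they also commute on $k\otimes\mathcal B$. We have $D\kappa_j=0$ and $\partial_i\kappa_j=\delta_{ij}$.

Let $D\phi=0$ and induct on the weight of $\phi$. Its top component has constant coefficients. So each $\partial_j\phi$ has lower weight and is killed by $D$, and hence lies in $C[\kappa]$. Since the $\partial_j$ commute, we can subtract a polynomial in $\kappa$ and assume that all $r+1$ derivations kill $\phi$.

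Suppose $\phi$ now has weight $l\ge1$. Write its top component as $\sum_Wb_W|W$, where $b_W\in V(k)$ and $W$ runs over a basis of the words of weight $l-1$. If $g_W$ is the coefficient of $W$ in $\phi$, then $dg_W+d\log b_W=0$. By (3) every $b_W$ vanishes, a contradiction. So $\phi\in C$. ∎

**Proposition 7.**

**(i)** If $f\in k$ has an integral in an $\mathrm{Li}_n$- or $\mathrm{MPL}_n$-extension, then $f=g'+\langle\alpha\rangle$, with $g\in k$ and $\alpha$ closed of degree less than $n$.

**(ii)** If $f$ lies in the transcendental elementary field $F=C(x,\theta_1,\dots,\theta_r)$, then $g$ and the $w_i$ can be taken in $F$.

**(iii)** Conversely, let $C\subset\mathbb C$ and let $f$ have a representation as in (ii). Then $f$ has an integral in an $\mathrm{MPL}_n$-extension. If $n\le3$, it has one in an $\mathrm{Li}_n$-extension.

*Proof.* (i) By (6), $f=D\phi$ with $\phi$ of weight at most $n$. Split off the last letters:
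$$\phi=g+\sum_i\phi_i\,|\,[w_i].$$
Here the $[w_i]$ are linearly independent, $g\in k$, and $\phi_i\in k\otimes\mathcal H(k)$.

The positive-weight part of $D\phi=f$ says that $D\phi_i=0$. By Lemma 6, $\phi_i=p_i(\kappa)$ with $\deg p_i<n$. The weight-zero part then says that $f=g'+\sum p_i(\ell)w_i'/w_i$.

Contracting the last letter with a linear form is a derivation of the shuffle product. Hence
$$p_i(\kappa)=p_i(\ell)-\sum_j\frac{\partial p_i}{\partial\lambda_j}(\kappa)\,\Big|\,[v_j].$$
Applying the wedge map to the last two letters of $\phi$ gives zero, by flatness. This is (8) with $\kappa$ in place of $\lambda$. The $\kappa_j$ are algebraically independent over $k$, so (8) holds.

(ii) Average $g$ and $\alpha$ over the Galois group of a finite normal extension of $F$ containing $g$ and the $w_i$. This preserves (8) and replaces the $w_i$ by their norms, up to a scalar factor in $\alpha$.

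(iii) Regard $F$ as a field of rational functions on $\mathbb C^{r+1}$, and $D$ as a vector field. Choose $b\in C^{r+1}$ at which all $v_j$ and $w_i$ are regular and nonzero. On a small ball around $b$ put $l_j=\log(v_j/v_j(b))$.

For each multi-index $\beta$, substitute $\lambda=l$ in $\partial_\lambda^\beta\alpha$. The result is a closed holomorphic one-form. Let $y_\beta$ be its primitive vanishing at $b$. Since $D(\ell_j-l_j)=0$, Taylor's formula gives
$$f=D\Big(g+\sum_\beta\frac{(\ell-l)^\beta}{\beta!}\,y_\beta\Big).$$

We evaluate $y_\beta(t)$ in the usual way, along the segment $b+\tau(t-b)$, for $t$ in a smaller generic ball. Along it, each $v_j$ and $w_i$ is a constant times a product of factors $(1-\tau/a)^{\pm1}$ with $a\in\bar F\setminus\{0,1\}$. So $y_\beta$ is a linear combination of integrals
$$\int_0^1\prod_{i=1}^{e}\log(1-\tau/a_i)\,\frac{d\tau}{\tau-c},\qquad e<n.$$
By the shuffle product, these are sums of multiple polylogarithms of weight $e+1$ with arguments in $\bar F$.

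Now let $e\le2$. The identity
$$2\log s_1\log s_2=\log^2s_1+\log^2s_2-\log^2(s_1/s_2)$$
reduces us to integrands $\log^es\;d\tau/(\tau-c)$, with $s$ a Möbius function of $\tau$. In the variable $s$, these are combinations of forms $\log^es\;ds/(s-c_1)$. If $c_1=0$, the primitive is a multiple of $\log^{e+1}s$. Otherwise, integration by parts expresses it through $\log s$ and the $\mathrm{Li}_m(s/c_1)$ with $m\le e+1$. ∎

## 6. Proof of Theorem 2

Embed $C$ in $\mathbb C$. Put $F_j=C(x,\theta_1,\dots,\theta_j)$, $\theta_0=x$ and $F_{-1}=C$. A form over $F$ can be written uniquely as $\sum_wp_w\,dw/w$. Here $w$ runs over the irreducible polynomials in $C[\theta_0,\dots,\theta_r]$ up to scalars, which we call *letters*. By Proposition 7, the task is to bound the letters and the degree.

We use two classical facts [Ri; Br, Ch. 5].

**(R1)** For a finite-dimensional $C$-subspace $W\subset F_j$, one can compute a basis of $\{g\in F_j:g'\in W\}$. This is part of Risch's Main Theorem.

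**(R2)** An irreducible $w\in F_{j-1}[\theta_j]$ does not divide $w'$, unless $\theta_j$ is an exponential and $w$ is associated to $\theta_j$. Outside that exception, Hermite reduction computes for each $f\in F_j$ an element $g$ such that $f-g'$ has at most a simple pole at $w$.

### Bounding the letters

**Lemma 8.** Let $\alpha$ be closed. Let $w$ be a letter at which all $v_j$ are units and all $\ell_j$ are regular. Let $\Gamma$ be the lattice of $m\in\mathbb Z^r$ for which $v^m$ is constant modulo $w$.

Then $p_w$ is a polynomial in the linear forms $m\cdot\lambda$ with $m\in\Gamma$. If $p_w(\ell)\equiv0\pmod w$, then $p_w=0$.

*Proof.* Bars denote reduction modulo $w$. The residue of (8) along $w$ is
$$\sum_j\frac{\partial p_w}{\partial\lambda_j}\,\frac{d\bar v_j}{\bar v_j}=0.$$
By (3), the gradient of $p_w$ lies in $\Gamma\otimes_{\mathbb Z} C[\lambda]$. This proves the first assertion.

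Let $\theta_s$ be the last variable in $w$. Reduction is injective on $F_{s-1}$, and $\theta_{s+1},\dots,\theta_r$ remain algebraically independent over $F_{s-1}[\theta_s]/(w)$.

Let $j$ be the last nonzero position of a nonzero $m\in\Gamma$. Since $v^m$ is nonconstant and its reduction is constant, only two cases are possible:

- $j=s$ and $\theta_s$ is an exponential. Then $m\cdot\ell\in F_{s-1}\setminus C$.
- $j>s$ and $\theta_j$ is a logarithm. Then $m\cdot\bar\ell$ is $m_j\theta_j$ plus a function of the earlier variables.

For an echelon basis of $\Gamma$, the elements $m\cdot\bar\ell$ are therefore algebraically independent over $C$. The second assertion follows. ∎

Let $S$ be the finite set of letters that divide a numerator or denominator of some $v_j$, or a denominator of $f$, of some $\ell_j$, or of some $\theta_j'$.

**Corollary 9.** If $f=g'+\langle\alpha\rangle$ over $F$ with $\alpha$ closed, then all letters of $\alpha$ lie in $S$.

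*Proof.* For $w\notin S$, the local ring at $w$ is stable under $D$, and $w'$ is a unit in it by (R2). A pole of $g$ at $w$ would give $g'$ a pole of order at least two, which is impossible. So $g'$ is regular at $w$. Hence $p_w(\ell)\equiv0\pmod w$, and Lemma 8 gives $p_w=0$. ∎

Let $Z_j$ be the space of closed forms in $\lambda_1,\dots,\lambda_j$ with letters in $S\cap F_j$. Its part $Z_{j,\le N}$ of degree at most $N$ is finite-dimensional and computable from (8). By (R1), we can decide whether
$$f\in\langle Z_{r,\le N}\rangle+DF.\tag{9}$$
Taking $N=n-1$ proves parts 2 and 3 of Theorem 2.

### Bounding the weight

**Lemma 10.** Let $j\ge1$. Given a finite-dimensional $W\subset F_j$, one can compute a finite-dimensional $W^-\subset F_{j-1}$ such that
$$(W+DF_j)\cap F_{j-1}\subset W^-+DF_{j-1}.$$
For $W=0$, one can take $W^-=0$ if $\theta_j$ is an exponential, and $W^-=C\theta_j'$ if it is a logarithm.

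*Proof.* Put $\theta=\theta_j$, and let $\mathrm{ct}$ denote the constant term of the expansion at $\theta=\infty$. For an exponential, $\mathrm{ct}$ commutes with $D$, so take $W^-=\mathrm{ct}\,W$.

For a logarithm, $\partial_\theta=\partial/\partial\theta$ commutes with $D$, and
$$\mathrm{ct}(g')=(\mathrm{ct}\,g)'+\theta'\,\mathrm{ct}(\partial_\theta g).$$
If $g'\in W+F_{j-1}$, then $\partial_\theta g$ lies in $W_1=\{y\in F_j:y'\in\partial_\theta W\}$. This space is computable by (R1). Take $W^-=\mathrm{ct}\,W+\theta'\,\mathrm{ct}\,W_1$. ∎

**Proposition 11.** For $0\le j\le r$:

**(a)** If $\alpha\in Z_j$ and $\langle\alpha\rangle\in DF_j$, then $\alpha=dP$ with $P\in C[\lambda_1,\dots,\lambda_j]$.

**(b)** Given a finite-dimensional $W\subset F_j$, one can compute $N$ with the following property. Every $\alpha\in Z_j$ with $\langle\alpha\rangle\in W+DF_j$ differs from an element of $Z_{j,\le N}$ by an exact form.

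*Proof.* We repeatedly use *truncation*. For any computed $N_1$, the part $\alpha_{>N_1}$ of degree greater than $N_1$ is closed, and its value lies in
$$W+\langle Z_{j,\le N_1}\rangle+DF_j.$$
So in (b) we may replace $\alpha$ by $\alpha_{>N_1}$, enlarge $W$ accordingly, and take the final $N$ to be at least $N_1$.

We induct on $j$. For $j=0$, (a) follows by taking residues, and (b) holds with $N=0$. Let $j\ge1$ and $\theta=\theta_j$. Call a letter *new* if it involves $\theta$, excluding $\theta$ itself in the exponential case.

*Step 1: removing new letters.* Let $w\in S\cap F_j$ be new. Apply Lemma 8 and its proof to the tower $F_j$. They show that $p_w$ is constant, or that $p_w=q(m\cdot\lambda)$ with $m\cdot\ell\in F_{j-1}\setminus C$.

In (a), the pole argument of Corollary 9 gives $p_w=0$.

In (b), apply Hermite reduction at $w$ to a basis $f_1,f_2,\dots$ of $W$, obtaining remainders $f_i-g_i'$. By the same pole argument, $p_w(\ell)$ lies in the $C$-span of the residues
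$$(f_i-g_i')\,w/w'\in F_{j-1}[\theta]/(w).$$
Take the coefficient of $1$ in the power basis. This puts $p_w(\ell)$ in a computable finite-dimensional subspace of $F_{j-1}$.

Define the degree of a rational function as the larger of the total degrees of its reduced numerator and denominator. A common denominator gives a bound for the degrees in this subspace. Since $m\cdot\ell$ is nonconstant, $q(m\cdot\ell)$ has degree at least $\deg q$. So we obtain a bound for $\deg p_w$. After truncation, $\alpha$ has no new letters.

*Step 2: $\theta$ is an exponential.* Subtract $dP$, where $\partial P/\partial\lambda_j=p_\theta$. All letters now lie in $F_{j-1}$. The part of (8) containing $d\theta$, together with (3), shows that the coefficients do not involve $\lambda_j$. So $\alpha\in Z_{j-1}$. Lemma 10 and the induction hypothesis give (a) and (b).

*Step 3: $\theta$ is a logarithm.* Write
$$\alpha=\sum_{i=0}^e\lambda_j^i\,\alpha_i,$$
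with $\alpha_i$ free of $\lambda_j$. Then $\alpha_e\in Z_{j-1}$, and $\langle\alpha\rangle=\sum\theta^i\langle\alpha_i\rangle$ is a polynomial in $\theta$.

Taking polynomial parts in $\theta$ commutes with $D$. So we may assume that $W$ consists of polynomials in $\theta$ of degree at most $e_0$. For (a), take $W=0$ and $e_0=-1$. Applying $\partial_\theta^e$ gives
$$\langle\alpha_e\rangle\in\partial_\theta^eW+DF_j.\tag{10}$$

Suppose $e>e_0$. By (10), Lemma 10, and (a) at level $j-1$,
$$\alpha_e=dP+c\,dv_j/v_j,\qquad P\in C[\lambda_1,\dots,\lambda_{j-1}],\quad c\in C.$$
Subtracting $d\big(\lambda_j^eP+c\lambda_j^{e+1}/(e+1)\big)$ lowers $e$. This proves (a), and reduces (b) to forms of $\lambda_j$-degree at most $e_0$.

It remains to prove (b), for every $W$, for forms without new letters and of $\lambda_j$-degree at most a given $e$. We induct on $e$. The case $e=-1$ is trivial.

By (10), Lemma 10, and (b) at level $j-1$, we can compute $N_1$ such that $\alpha_e-dP$ has degree at most $N_1$ for some $P\in C[\lambda_1,\dots,\lambda_{j-1}]$. Subtract $d(\lambda_j^eP)$ from $\alpha$ and truncate at $N_1+e$. The remaining form has $\lambda_j$-degree less than $e$, so the inner induction applies. ∎

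Apply Proposition 11(b) with $j=r$ and $W=Cf$. Exact forms have values in $DF$. So, for the resulting $N$, the element $f$ has an integral in some $\mathrm{MPL}_n$-extension if and only if (9) holds. This proves part 1 and completes the proof of Theorem 2. ∎

## 7. Consequences

Call an integral *polylogarithmic* if it lies in some $\mathrm{MPL}_n$-extension.

**Algebraic integrands.** Proposition 7(i) with $r=0$ shows that a polylogarithmic integral of an algebraic function is elementary.

**Two similar integrands.** The function $x/(e^x-1)$ is the value of the closed form $\lambda\,d\log(1-v^{-1})$ with $v=e^x$. So its integral is dilogarithmic.

In contrast, $\int\log x\,dx/(e^x-1)$ is not polylogarithmic. At $w=e^x-1$ the residue is $\log x$, whereas Lemma 8 requires a polynomial in $x$.

**A double integral of $d\log$ forms.** Brown and Duhr [BD] found a definite double integral of $d\log$ forms whose value is not polylogarithmic, assuming the period conjecture. Here is an unconditional counterpart for functions, valid for arbitrarily nested arguments.

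**Corollary 12.** Let $x+x^{-1}+y+y^{-1}=5$. Then $\int\log x\,dy/y$ is not polylogarithmic.

*Proof.* Suppose it is. Take $C=\mathbb C$, $\ell=\log x$ and $k=\overline{\mathbb C(x,\ell)}$. By (6), $\ell y'/y=D\phi$ for some $\phi\in k\otimes\mathcal H(k)$. Also
$$\ell y'/y=D\big(\ell\,[y]-[x]|[y]\big).$$
Since $dx\wedge dy=0$, the Hopf algebra generated by $\mathcal H(k)$ and $[x]|[y]$ is flat. Lemma 6 therefore gives $[x]|[y]\in\mathcal H(k)$. Lemma 3, with $z=1/\ell$, then gives $[x]|[y]\in\mathcal H(\overline{\mathbb C(x)})$.

Antisymmetrize, using the description of weight two in §2. On some finite cover of the curve, with function field $K$, we obtain
$$x\wedge y=\sum_i q_i\,u_i\wedge(1-u_i)+\sum_j c_j\wedge b_j\quad\text{in }\textstyle\bigwedge^2(K^*\otimes_{\mathbb Z}\mathbb Q).$$
The $q_i$ can be taken rational because the linear relation is defined over $\mathbb Q$. The $c_j\in\mathbb C^*$ can be taken multiplicatively independent.

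At each zero or pole of $x$ or $y$, one of $xy$ and $x/y$ has value $-1$. So all tame symbols of $x\wedge y$ are torsion. Taking tame symbols in the displayed identity shows that every $b_j$ is constant.

Put $\eta(a,b)=\log|a|\,d\arg b-\log|b|\,d\arg a$. The form $\eta(u,1-u)$ is the differential of the single-valued Bloch–Wigner dilogarithm of $u$. Hence $\eta(x,y)$ is exact on the cover, away from finitely many points, and all its periods vanish.

However, over $|x|=1$ the curve contains a closed loop on which $y$ is real and greater than $1$. The period on this loop is $-\int\log y\;d\arg x\ne0$, a contradiction. ∎
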